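\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\avg}{\operatorname{av}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\title{Nearly Collinear Triples in Lattice Paths:\\ The Critical Dimension Is Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Erd\H{o}s Problem 193, due to Gerver and Ramsey, asks whether every infinite bounded-step walk in \(\Z^3\) has three collinear vertices. Cambie and Kalviainen recently found a counterexample. We prove that the answer is nevertheless yes up to a bounded error: every such walk has triples of vertices, arbitrarily far from one another, within a fixed distance of a line. This fails in every higher dimension. For each \(\beta>0\) we construct an infinite standard-basis path in \(\Z^4\) in which, for large \(m\), three vertices at least \(m\) steps apart are never all closer than \(m^{1-\beta}\) to one line.
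\end{abstract}

\section{Introduction}

For a finite set \(S\subseteq\Z^d\), an \emph{\(S\)-walk} is a sequence of distinct points
\[
        P_0,P_1,P_2,\ldots
\]
of \(\Z^d\) with every step \(P_{n+1}-P_n\) in \(S\). When \(S=\{e_1,\ldots,e_d\}\) it is called a \emph{standard-basis path}. For \(x,y,z\in\R^d\), let \(w(x,y,z)\) be the least \(r\) such that some line passes within distance \(r\) of all three points. This is half the smallest altitude of the triangle \(xyz\), or equivalently its area divided by its longest side.

In the plane, every infinite \(S\)-walk has arbitrarily many collinear vertices \cite{Montgomery1972,GerverRamsey1979}. Gerver and Ramsey showed that in \(\Z^3\) the number of collinear vertices can be bounded, and asked whether three are always forced \cite{GerverRamsey1979}. This is Erd\H{o}s Problem 193 \cite{ErdosProblems193}.

The question was settled in 2026. Korsky constructed standard-basis paths in \(\Z^d\) with no collinear triple whose length is doubly exponential in \(d\) \cite{Korsky2026}. Cambie and Kalviainen then found an infinite \(S\)-walk in \(\Z^3\) with no collinear triple \cite{CambieKalviainen2026}, and with Shallit they found an infinite standard-basis path in \(\Z^6\) with the same property \cite{CKS2026}. These infinite examples are arithmetic. They exclude collinearity by comparing \(2\)-adic valuations, an argument that does not survive moving a vertex by one unit. They leave open the geometric question behind the problem: can the \emph{shape} of a walk keep its distant vertices from lining up?

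We answer this question in every dimension.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every infinite \(S\)-walk in \(\Z^3\) there is a constant \(C\) such that, for every \(R\), some three vertices at mutual distances at least \(R\) satisfy
\[
        w(P_i,P_j,P_k)\le C.
\]
If some linear functional is positive on \(S\), then any \(C>\frac12\max_{v\in S}|v|\) works.
\item For every \(\beta>0\) there are an infinite standard-basis path in \(\Z^4\) and a constant \(m_0\) such that
\[
        w(P_i,P_j,P_k)\ge m^{1-\beta}
\]
whenever \(i<j<k\) and \(m=\min\{j-i,k-j\}\ge m_0\).
\end{enumerate}
\end{theorem}

Thus the bounded-error form of the problem has a positive answer exactly when \(d\le3\). For standard-basis paths in \(\Z^3\), part (i) holds with any \(C>1/2\). In \(\Z^4\), keeping every \(m_0\)th vertex in part (ii) gives a bounded-step walk with no collinear triple, by an argument that uses no arithmetic. Part (ii) does not control triples with a short gap. We do not decide whether a standard-basis path in \(\Z^4\) or \(\Z^5\) can avoid \emph{all} collinear triples, as asked in \cite{CKS2026}.

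The bound \(m^{1-\beta}\) cannot be replaced by \(cm\) in any dimension. Indeed, \(2^{-n}\sup_i|P_{i+2^n}-P_i|\) is nonincreasing in \(n\), so it converges. By the parallelogram law, the two halves of a nearly extremal stretch of \(2^{n+1}\) steps then have displacements differing by \(o(2^n)\).

The theorem also has a form for words. Brown proved that every infinite word over a finite set of integers has arbitrarily long adjacent blocks of equal length whose sums differ by a bounded amount \cite{Brown2012}. This planar statement is the closest earlier result to part (i) that we know. Rao and Rosenfeld proved that long abelian squares can be avoided over three letters \cite{RaoRosenfeld2018}. We show that long adjacent blocks whose letter counts are proportional up to a bounded error cannot be avoided over three letters, but can be over four.

The proof of (i) is topological. Either some chord of the walk is nearly parallel to a limiting direction of long chords, which gives a triple at once, or a Jordan curve on the sphere separates the directions of short chords from those of long chords. In the second case we follow a continuous family of chords whose directions lie on that curve. If no two consecutive chords of the family are nearly parallel, their directions must travel around the curve at a positive rate, and we show that this rate is zero. The chaining step is in the spirit of the universal chord theorem and the mountain-climbing problem \cite{Hopf1937,Whittaker1966}.

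For (ii) we superimpose corrugations at all scales, as Nash and Kuiper did to construct isometric embeddings \cite{Nash1954,Kuiper1955}. The average speed along a chord of the resulting curve records the scale of the chord, which excludes triples with very unequal gaps. Each corrugation runs back and forth along a circular arc that bends the same way as the curve one scale above it, which excludes the remaining triples.

Section~\ref{sec:recurrence} reduces (i) to walks that escape uniformly, and Section~\ref{sec:three} treats those walks. Section~\ref{sec:corrugation} constructs the corrugation, Section~\ref{sec:iteration} iterates it to prove (ii), and Section~\ref{sec:words} gives the consequence for words.

\section{Recurrence and Limiting Directions}\label{sec:recurrence}

A sequence is \emph{uniformly recurrent} if each of its finite blocks recurs with bounded gaps. For every infinite sequence over a finite alphabet there is a two-sided uniformly recurrent sequence all of whose finite blocks occur in the original one \cite[Chapter~1]{Furstenberg1981}. Applying this to the steps, it suffices to prove Theorem~\ref{thm:main}(i) for a two-sided \(S\)-walk \((P_n)_{n\in\Z}\) with uniformly recurrent steps.

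Fix such a walk in \(\Z^3\). Put \(M=\max_{v\in S}|v|\), and let \(\gamma:\R\to\R^3\) be the piecewise linear curve with \(\gamma(n)=P_n\). A \emph{chord} is a vector \(\gamma(t)-\gamma(s)\). Let \(\Omega^*\subseteq\Sph\) be the set of limits of directions of chords whose lengths tend to infinity. Then \(\Omega^*=-\Omega^*\).

\begin{lemma}[Distant third point]\label{lem:third-point}
Suppose that \(\omega\in\Omega^*\) and \(\dist(\gamma(t)-\gamma(s),\R\omega)<r\). Then, for every \(R\), there are integers \(n,b\) such that
\[
        \gamma(t+n)-\gamma(s+n)=\gamma(t)-\gamma(s),
        \qquad
        w\bigl(\gamma(s+n),\gamma(t+n),P_b\bigr)<r,
\]
and \(P_b\) is at distance at least \(R\) from the other two points.
\end{lemma}

\begin{proof}
Choose integers \(a_j,b_j\) such that \(P_{b_j}-P_{a_j}\) has length tending to infinity and direction tending to \(\omega\). By uniform recurrence, the block of steps covering \(s\) and \(t\) recurs after a shift \(n_j\) with \(s+n_j-a_j\) bounded. The direction of the line through \(\gamma(s+n_j)\) and \(P_{b_j}\) also tends to \(\omega\). For large \(j\), this line passes at distance less than \(r\) from \(\gamma(t+n_j)\).
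\end{proof}

We say that the walk \emph{escapes uniformly} if
\begin{equation}\label{eq:escape}
        \rho(T):=\inf_{t-s\ge T}|\gamma(t)-\gamma(s)|\longrightarrow\infty
        \qquad(T\to\infty).
\end{equation}
This holds whenever a linear functional is positive on \(S\). We first dispose of the other walks.

\begin{proposition}[Returning walks]\label{prop:returning}
If the walk does not escape uniformly, then \(w\) is bounded on some sequence of triples of vertices whose mutual distances tend to infinity.
\end{proposition}

\begin{proof}
There is an \(L\) such that \(|P_a-P_b|\le L\) for pairs with \(b-a\) arbitrarily large. Put \(K=L+M\), and let \(D>2K\).

\emph{Isolated vertices.}
The vertices are distinct lattice points, so the number of vertices within distance \(D\) of \(P_i\) attains a maximum over \(i\). A finite block of steps witnesses this maximum. Wherever the block recurs, it already supplies the maximum number of nearby vertices, so there are no others. Hence there is a \(T\) such that every interval of length \(T\) contains an index \(i\) with
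\begin{equation}\label{eq:isolated}
        |P_j-P_i|>D\qquad\text{whenever }|j-i|>T.
\end{equation}

\emph{Reversing a chord.}
Choose \(a,b\) with \(|P_a-P_b|\le L\) and \(b-a>10T\). Choose indices satisfying \eqref{eq:isolated} with
\[
        i_1\in[a-3T,a-2T],\qquad i_2\in[a+2T,a+3T],\qquad i_3\in[b+2T,b+3T].
\]
Form three legs starting at \(P_a\). The first two follow \(\gamma\) to \(P_{i_1}\) and \(P_{i_2}\). The third follows the segment to \(P_b\) and then follows \(\gamma\) to \(P_{i_3}\). The tip of each leg is at distance at least \(D-K\) from the other two legs.

Move two points along the legs, one at a time, so that they occupy in turn the tips numbered
\[
        (1,2),\quad(3,2),\quad(3,1),\quad(2,1).
\]
Their difference passes continuously from a vector to its negative. It always has length at least \(D-K\) and lies within \(K\) of a difference of two vertices. Its directions, together with their negatives, form a compact connected set \(\Lambda_D\subseteq\Sph\) with \(\Lambda_D=-\Lambda_D\).

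Let \(\Lambda\) be a subsequential Hausdorff limit of \(\Lambda_D\) as \(D\to\infty\). It is compact, connected and symmetric, and \(\Lambda\subseteq\Omega^*\). Any two nonempty compact connected symmetric subsets of \(\Sph\) meet. Otherwise their small neighborhoods would give two disjoint noncontractible loops in the projective plane. Thus every \(\Lambda_D\) contains some \(\omega\in\Omega^*\). This gives two vertices at distance at least \(D-2K\) whose difference is within \(K\) of \(\R\omega\). Now apply Lemma~\ref{lem:third-point} with \(r=K+1\), and let \(D\to\infty\).
\end{proof}

\section{Nearly Collinear Triples in Dimension Three}\label{sec:three}

For the remaining walks, the error can be made arbitrarily small if points on edges are allowed.

\begin{proposition}[Approximate trisecants]\label{prop:trisecant}
Suppose that the walk escapes uniformly. For all \(\varepsilon,R>0\) there are real numbers \(s<t<r\) with \(t-s,r-t\ge R\) and \(w(\gamma(s),\gamma(t),\gamma(r))<\varepsilon\).
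\end{proposition}

Suppose that this fails for some \(\varepsilon\) and \(R\). By Lemma~\ref{lem:third-point},
\begin{equation}\label{eq:avoid}
        \dist(\gamma(t)-\gamma(s),\R\omega)\ge\varepsilon
        \qquad(t-s\ge R,\ \omega\in\Omega^*).
\end{equation}
For \(t-s\ge R\), let \(u(s,t)\in\Sph\) be the direction of \(\gamma(t)-\gamma(s)\), and put
\[
        \Omega=\bigcap_{T\ge R}\overline{\{u(s,t):t-s\ge T\}}.
\]
This is a decreasing intersection of compact connected sets, so it is nonempty, compact and connected. By \eqref{eq:escape} it lies in \(\Omega^*\). Also \(\dist(u(s,t),\Omega)\to0\) uniformly as \(t-s\to\infty\). On each strip \(R\le t-s\le T\), however, \eqref{eq:avoid} keeps \(u\) at positive distance from \(\Omega\). In particular, the image of \(u\) lies in one component \(V\) of \(\Sph\setminus\Omega\).

Fix \(\omega\in\Omega\). If \(\Omega=\{\omega\}\), put \(p=-\omega\). Otherwise let \(p\) be any point of \(V\). Choose \(T_0\ge R\) so that \(u\) stays away from \(p\) on the half-plane \(t-s\ge T_0\). Identify \(\Sph\setminus\{p\}\) with \(\C\) by stereographic projection, translated so that \(\omega\) becomes \(0\). This identification is bi-Lipschitz on the values of \(u\) on that half-plane. Since the half-plane is simply connected, \(u\) has a continuous argument \(\theta(s,t)\) there.

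\begin{lemma}[No mean rotation]\label{lem:rotation}
For each \(T_1\ge T_0\), we have \(\theta(s,t)=o(s)\) as \(s\to\infty\), uniformly for \(T_0\le t-s\le T_1\).
\end{lemma}

\begin{proof}
On each such strip, \(u\) is Lipschitz and bounded away from \(0\), so \(\theta\) is Lipschitz. Hence
\[
        \Theta=\limsup_{s\to\infty}\frac{|\theta(s,s+T)|}{s}
\]
does not depend on \(T\ge T_0\), and it is enough to show that \(\Theta=0\).

First suppose that \(\Omega=\{\omega\}\). Let \(\bar\gamma\) be the orthogonal projection of \(\gamma\) along \(\omega\). Then \(\theta(s,t)\) is an argument of \(\bar\gamma(t)-\bar\gamma(s)\), so its partial derivatives are at most \(M/|\bar\gamma(t)-\bar\gamma(s)|\) in absolute value. By \eqref{eq:avoid}, values of \(\bar\gamma\) at times at least \(R\) apart are \(\varepsilon\)-separated. Thus the total time that \(\bar\gamma\) spends in any disc of radius \(D\) is at most a constant \(C_D\). Pass from \((0,T)\) to \((0,s+T)\) and then to \((s,s+T)\), changing one coordinate at a time. This gives
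\[
        |\theta(s,s+T)-\theta(0,T)|\le 2M\left(\frac{C_D}{\varepsilon}+\frac sD\right).
\]
Since \(D\) is arbitrary, \(\Theta=0\).

Now suppose that \(\diam\Omega>0\). The path \(x\mapsto u(x,x+T)\), \(0\le x\le s\), has length at most \(Cs/\rho(T)\) in \(\C\), with \(C\) independent of \(s\) and \(T\). For fixed \(T\) it stays in a compact subset of the connected open set \(V\setminus\{p\}\). We can therefore close it up in that set while changing its length and its total argument by \(O_T(1)\).

The resulting loop has the same winding number \(n\) about every point of \(\Omega\), because \(\Omega\) is connected. It therefore crosses every line meeting \(\Omega\) at least \(|n|\) times. Integrating over the lines perpendicular to a diameter of \(\Omega\) shows that its length is at least \(|n|\diam\Omega\). Hence
\[
        \Theta\le\frac{2\pi C}{\rho(T)\diam\Omega},
\]
and the right side tends to \(0\) as \(T\to\infty\).
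\end{proof}

We use the following standard \emph{crossing property} twice. If a continuous function on a rectangle is positive on the bottom side and negative on the top side, then its zero set has a connected subset meeting both the left and right sides.

\begin{proof}[Proof of Proposition~\ref{prop:trisecant}]
The closure of \(\{u(s,s+T_0):s\in\R\}\) and the point \(p\) are contained in a compact connected subset of \(V\). Two disjoint compact connected subsets of the sphere can be separated by a smooth Jordan curve. So there is a smooth Jordan curve \(J\subseteq\C\) with \(\Omega\) inside and every \(u(s,s+T_0)\) outside. Choose \(T_1>T_0\) so that every \(u(s,s+T_1)\) is inside \(J\), and put
\[
        \Sigma=\{(s,t):s\ge0,\ T_0\le t-s\le T_1\}.
\]

If \((s,t),(t,r)\in\Sigma\), then both chords have length at most \(MT_1\), while \(w(\gamma(s),\gamma(t),\gamma(r))\ge\varepsilon\). Consequently there is an \(\eta>0\) such that
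\begin{equation}\label{eq:turn}
        |u(s,t)-u(t,r)|\ge3\eta
        \qquad\text{whenever }(s,t),(t,r)\in\Sigma.
\end{equation}
Decrease \(\eta\) so that \(\eta<\dist(0,J)\) and nearest-point projection onto \(J\) is defined and continuous within distance \(\eta\) of \(J\).

\emph{A family of chords.}
Divide \(\Sigma\) into congruent closed parallelograms on each of which \(u\) varies by less than \(\eta\). Mark those on which \(u\) takes a value in \(J\). Apply the crossing property, in the coordinates \((s,t-s)\), to the signed distance from \(u\) to \(J\). It gives chains of touching marked cells that start at \(s=0\) and reach arbitrarily far. By K\H{o}nig's lemma there is an infinite such chain with no repeated cell. Following it, we obtain a path
\[
        x\longmapsto(s(x),t(x))\in\Sigma\qquad(x\ge0)
\]
with \(s(0)=0\) and \(s(x)\to\infty\), along which \(u\) stays within \(\eta\) of \(J\).

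Project \(u(s(x),t(x))\) onto \(J\), and let \(\varphi(x)\in\R\) be a continuous lift of the arc-length coordinate of the projected point. By \eqref{eq:turn},
\begin{equation}\label{eq:phi-gap}
        |\varphi(y)-\varphi(x)|\ge\eta\qquad\text{whenever }s(y)=t(x).
\end{equation}
Since \(J\) winds once around \(0\), we have \(|\varphi(x)|=O(1+|\theta(s(x),t(x))|)\). Lemma~\ref{lem:rotation} therefore gives
\begin{equation}\label{eq:phi-small}
        \varphi(x)=o(s(x))\qquad(x\to\infty).
\end{equation}

\emph{Chaining the chords.}
Given \(X>0\), choose \(Y\) with \(s(Y)>\max_{x\le X}t(x)\). On \([0,X]\times[0,Y]\), the function \(t(x)-s(y)\) is positive for \(y=0\) and negative for \(y=Y\). Its zero set thus has a connected subset that projects onto \([0,X]\). By \eqref{eq:phi-gap}, the sign of \(\varphi(y)-\varphi(x)\) is constant on this subset. One sign occurs for arbitrarily large \(X\). Replacing \(\varphi\) by \(-\varphi\) if necessary, we conclude that for every \(x\ge0\) there is a \(y\ge0\) with
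\[
        s(y)=t(x),\qquad \varphi(y)\ge\varphi(x)+\eta.
\]
Start from \(x_0=0\) and apply this repeatedly. The resulting points satisfy
\[
        nT_0\le s(x_n)\le nT_1,\qquad \varphi(x_n)\ge\varphi(0)+n\eta,
\]
which contradicts \eqref{eq:phi-small}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
If the recurrent walk does not escape uniformly, use Proposition~\ref{prop:returning}. Otherwise use Proposition~\ref{prop:trisecant} and round \(s,t,r\) to the nearest integers. Each point moves by at most \(M/2\), so the three vertices have \(w<M/2+\varepsilon\). Their mutual distances are at least \(\rho(R-1)\), which tends to infinity with \(R\). If a linear functional is positive on \(S\), only the second case occurs.
\end{proof}

\section{A Periodic Corrugation}\label{sec:corrugation}

We now turn to dimension four. For a function \(g\) on \(\R\), write
\[
        g[s,t]=\frac{g(t)-g(s)}{t-s},
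\]
and let \(\avg_I g\) be the mean of \(g\) over an interval \(I\). Put \(\kappa=10^{-3}\).

\begin{proposition}[Corrugation]\label{prop:corrugation}
There are constants \(\alpha,\mu>0\) and \(1<\lambda<2\), and smooth maps
\[
        Q:\R\to SO(3),\qquad c:\R\to\R^3,\qquad n:\R\to\Sph
\]
of period \(2\pi/3\), with the following properties. Writing \(U=Qe_1\), we have \(c(0)=0\) and \(c'=\lambda U-e_1\). Moreover:
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(\lambda|\avg_IU|\ge1-\mu/4\) for every interval \(I\), and \(|\avg_IU|\le1-\mu\) when \(\kappa\le|I|\le2\kappa\).
\item \(\ip{c(x)-c(y)}{n(y)}\ge0\) for all \(x,y\).
\item \(\ip{U'(x)}{Q(y)n(z)}\ge0.47\alpha\) for all \(x,y,z\) with \(|x-y|\le\kappa\).
\item If \(x<y<z\) and \(c[x,y]=c[y,z]\), then \(c(x)=c(y)=c(z)\), and
\[
        \lambda\,\bigl|\ip{Q(x')p-Q(y)q}{n(y)}\bigr|\le0.23\alpha\,(y-x)(z-y)
\]
for \(x'\in\{x,z\}\) and all \(p,q\in c(\R)\).
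\end{enumerate}
\end{proposition}

\begin{proof}
We choose \(\alpha\) small, and then choose \(\eta<\kappa/6\) small in terms of \(\alpha\). All implicit constants in this proof are absolute.

\emph{Construction.}
Take the triangular wave of period \(2\pi/3\) that equals \(\pi/6-|x|\) on \([-\pi/3,\pi/3]\). Fix an even smooth probability density \(\chi\) that is positive exactly on \((-1,1)\). Let \(\sigma\) be the convolution of the wave with \(\eta^{-1}\chi(\cdot/\eta)\). Then \(\sigma\) is even and strictly decreasing on \([0,\pi/3]\), and
\[
        \sigma(x+\pi/3)=-\sigma(x),\qquad|\sigma|\le\pi/6,\qquad|\sigma'|\le1.
\]
Also \(|\sigma'|=1\) except within \(\eta\) of a multiple of \(\pi/3\). Put
\[
        \nu(\xi)=e_2\cos\xi+e_3\sin\xi,\qquad
        n=\nu(\sigma),\qquad
        U=\sqrt{1-\alpha^2\sigma'^2}\;e_1-\alpha n'.
\]
Thus \(|U|=1\). The mean of \(U\) over a period is \(e_1/\lambda\) for some \(\lambda\) with \(1<\lambda\le(1-\alpha^2)^{-1/2}\). Hence
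\begin{equation}\label{eq:c}
        c(x):=\int_0^x(\lambda U-e_1)=\zeta(x)e_1+\lambda\alpha\bigl(n(0)-n(x)\bigr)
\end{equation}
is periodic, where \(\zeta\) is a real function of size \(O(\alpha^2)\).

Let \(Q_0(x)\) be the rotation about \(e_1\) that sends \(\nu(\xi)\) to \(\nu(\xi+\frac{61}{30}\sigma(x))\). Let \(W(x)\) be the rotation of least angle that sends \(e_1\) to \(U(x)\). It is smooth in \(x\) and differs from the identity by \(O(\alpha)\). Set \(Q=WQ_0\).

\emph{Parts (a) and (b).}
An interval \(I\) with \(\kappa\le|I|\le2\kappa\) contains a subinterval of length \(\kappa/3\) on which \(|\sigma'|=1\). There \(U\) moves at unit angular speed on a circle of radius \(\alpha\). So the variance of \(U\) on \(I\), which equals \(1-|\avg_IU|^2\), has a positive lower bound depending only on \(\alpha\). This defines \(\mu\) independently of \(\eta\). For any interval, the first coordinate gives
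\[
        \lambda|\avg_IU|\ge\lambda\sqrt{1-\alpha^2},
\]
and the right side tends to \(1\) as \(\eta\to0\). This proves (a). By \eqref{eq:c}, the inner product in (b) equals \(\lambda\alpha(1-\ip{n(x)}{n(y)})\ge0\).

\emph{Part (c).}
We have
\[
        -n''=\sigma'^2\,\nu(\sigma)+|\sigma''|\,\nu(\sigma\pm\pi/2),
\]
with the plus sign near a maximum of \(\sigma\) and the minus sign near a minimum. Also \(Q_0(y)n(z)=\nu(\xi)\), where \(\xi=\sigma(z)+\frac{61}{30}\sigma(y)\). Since \(|\sigma|\le30^\circ\) and \(|\sigma(x)-\sigma(y)|\le\kappa\),
\[
        |\xi-\sigma(x)|\le30^\circ+31^\circ+\kappa<61.1^\circ.
\]
If \(x\) is within \(\eta\) of a maximum, then \(\sigma(y)\ge30^\circ-\kappa-2\eta\). In that case \(30.8^\circ\le\xi\le91^\circ\), and so
\[
        0<\sigma(x)+90^\circ-\xi\le89.2^\circ.
\]
The case of a minimum is symmetric. As \(\cos61.1^\circ>0.48\) and \(\cos89.2^\circ>0.01\),
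\[
        \ip{-n''(x)}{Q_0(y)n(z)}\ge0.48\,\sigma'(x)^2+0.01\,|\sigma''(x)|.
\]
Now \(U'=-\alpha n''+O(\alpha^2|\sigma''|)\), \(|n''|\le\sigma'^2+|\sigma''|\), and \(Q=Q_0+O(\alpha)\). For small \(\alpha\), it follows that
\[
        \ip{U'(x)}{Q(y)n(z)}\ge\alpha\bigl(0.475\,\sigma'(x)^2+0.005\,|\sigma''(x)|\bigr).
\]
This proves (c) where \(\sigma'^2\ge0.99\). Near \(0\) we have
\[
        |\sigma'(x)|=\int_{-|x|/\eta}^{|x|/\eta}\chi,
        \qquad
        |\sigma''(x)|=\frac2\eta\,\chi(x/\eta),
\]
and likewise near the other extrema. Thus, where \(\sigma'^2<0.99\), the quantity \(\eta|\sigma''|\) is at least a positive absolute constant. For small \(\eta\), (c) holds there too.

\emph{Part (d).}
The function \(\zeta\) is odd and has period \(\pi/3\), so it vanishes at \(0\) and \(\pi/6\). It is concave and nonconstant on \([0,\pi/6]\), because \(|\sigma'|\) rises monotonically from \(0\) to \(1\) there. Its zeros are therefore exactly the multiples of \(\pi/6\).

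Suppose that \(c[x,y]=c[y,z]\). Then \(c(y)\) is a convex combination of \(c(x)\) and \(c(z)\) with positive weights. Since \(n\) takes values on a circle, \(n(x)=n(y)=n(z)\). So \(x\) and \(z\) are congruent to \(\pm y\) modulo \(2\pi/3\), and \(\zeta(x),\zeta(z)\in\{\pm\zeta(y)\}\). The convex combination now forces \(c(x)=c(y)=c(z)\). It also follows that either \(x,y,z\) are congruent modulo \(2\pi/3\), or all three are odd multiples of \(\pi/6\).

In the first case \(Q(x')=Q(y)\). An arc of \(60^\circ\) on the unit circle has diameter \(1\), so the left side in (d) is at most \(\lambda\diam c(\R)\le\alpha+O(\alpha^2)\). The right side is at least \(0.23(2\pi/3)^2\alpha>1.008\alpha\).

In the second case \(\sigma\) vanishes at all three points. There \(n=e_2\), and \(Q\) differs from the identity by \(O(\alpha)\). Since \(c=O(\alpha)\), the left side is at most \((1-\cos30^\circ)\alpha+O(\alpha^2)<0.14\alpha\). The right side is at least \(0.23(\pi/3)^2\alpha>0.25\alpha\). Thus (d) holds for small \(\alpha\).
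\end{proof}

\section{Iteration}\label{sec:iteration}

Fix the data from Proposition~\ref{prop:corrugation}, and let \(N\ge4\) be large. Implicit constants may now depend on those data, but not on \(N\). We place a copy of the corrugation at each scale \(1,N,N^2,\ldots\), using the moving frame supplied by the larger scales.

Put \(B=Q(0)^{-1}\) and define
\[
        F(x)=\lim_{j\to\infty}B^{j+1}Q(x/N^j)\cdots Q(x/N)Q(x)\in SO(3).
\]
Consecutive products differ by \(O(|x|N^{-j})\), and their derivatives of each fixed order are bounded uniformly in \(j\) and \(N\). So \(F\) is smooth, \(F'\) and \(F''\) are \(O(1)\), and
\begin{equation}\label{eq:F}
        F(x)=BF(x/N)Q(x).
\end{equation}
Next put
\[
        E(x)=\frac1N\sum_{j\ge1}\lambda^{-j}B^jF'(x/N^j)\,c(x/N^{j-1}),
        \qquad
        f(x)=\int_0^x(Fe_1+E).
\]
Both \(E\) and \(E'\) are \(O(1/N)\). With \eqref{eq:F}, this gives
\begin{equation}\label{eq:derivatives}
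\begin{aligned}
        f'(x)&=F(x)e_1+O(1/N)=BF(x/N)U(x)+O(1/N),\\
        f''(x)&=BF(x/N)U'(x)+O(1/N).
\end{aligned}
\end{equation}
The correction \(E\) makes \(f\) exactly self-similar:
\begin{equation}\label{eq:self-similar}
        \lambda f(x)=B\bigl(Nf(x/N)+F(x/N)c(x)\bigr).
\end{equation}
Indeed, both sides vanish at \(0\). Their derivatives agree because \(c'=\lambda U-e_1\) and \(\lambda E(x)=B(E(x/N)+N^{-1}F'(x/N)c(x))\).

To examine \(f\) at scale \(N^k\), put
\[
        g_k(x)=\lambda^kN^{-k}B^{-k}f(N^kx).
\]
By \eqref{eq:self-similar}, \(g_{k+1}(x)-g_k(x)=\lambda^kN^{-k-1}B^{-k}F(N^kx)c(N^{k+1}x)\). Summing and using \eqref{eq:F}, we obtain, uniformly for \(k\ge2\),
\begin{equation}\label{eq:expansion}
        g_k(x)=f(x)+\frac1NF(x)c(Nx)+\frac{\lambda}{N^2}F(x)Q(Nx)c(N^2x)+O(N^{-3}).
\end{equation}

For a triple \(s<t<r\), call \(t-s\) and \(r-t\) its \emph{gaps}, and write
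\[
        \Delta g=g[t,r]-g[s,t]=\frac{g(r)-g(t)}{r-t}+\frac{g(s)-g(t)}{t-s}.
\]

\begin{lemma}[Unequal gaps]\label{lem:far}
There is a \(\delta\in(0,\kappa)\) such that, for all large \(N\) and all \(k\ge2\), we have \(|\Delta g_k|\ge\mu/2\) whenever one gap lies in \([\delta/N,\delta]\) and the other is at least \(\kappa\).
\end{lemma}

\begin{proof}
Suppose that \([s,t]\) is the short interval; the other case is the same. Divide \([t,r]\) into intervals with lengths in \([\kappa,2\kappa]\). On each of them \(F(x/N)\) varies by \(O(1/N)\). Hence \eqref{eq:derivatives}, \eqref{eq:expansion} and Proposition~\ref{prop:corrugation}(a) give
\[
        |g_k[t,r]|\le|f[t,r]|+O(1/N)\le1-\mu+O(1/N).
\]
On the short interval, \(f[s,t]=F(t)e_1+O(\delta+1/N)\), and so
\[
        g_k[s,t]=F(t)\bigl(e_1+c[Ns,Nt]\bigr)+O\Bigl(\delta+\frac1{\delta N}\Bigr).
\]
Here \(e_1+c[Ns,Nt]=\lambda\avg_{[Ns,Nt]}U\) has norm at least \(1-\mu/4\). Choose \(\delta\) small and then \(N\) large.
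\end{proof}

Fix this \(\delta\), and allow implicit constants to depend on it.

\begin{lemma}[Short gaps]\label{lem:near}
For all large \(N\) and all \(k\ge2\), we have \(|\Delta g_k|\ge N^{-2}\) whenever both gaps lie in \([\delta/N,\kappa]\).
\end{lemma}

\begin{proof}
Put \(v=F(t)n(Nt)\), a unit vector. We apply \(\Delta\) to the terms of \eqref{eq:expansion} in turn.

The vector \(\Delta f\) is the integral of \(f''\) against a nonnegative weight on \([s,r]\) of total mass \((r-s)/2\). By \eqref{eq:F}, \eqref{eq:derivatives} and Proposition~\ref{prop:corrugation}(c),
\begin{equation}\label{eq:first-term}
        \ip{\Delta f}{v}\ge\bigl(0.235\alpha-O(1/N)\bigr)(r-s),
        \qquad
        |\Delta f|=O(r-s).
\end{equation}
Put \(D=c[Nt,Nr]-c[Ns,Nt]\). The second term contributes
\begin{equation}\label{eq:second-term}
        F(t)D+\frac{F[t,r]c(Nr)-F[s,t]c(Ns)}{N}
        =F(t)D+O\left(\frac{|c(Nr)-c(Ns)|+r-s}{N}\right),
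\end{equation}
and \(\ip{F(t)D}{v}=\ip{D}{n(Nt)}\ge0\) by Proposition~\ref{prop:corrugation}(b). The third term contributes \(O(1/N)\), and the remainder contributes \(O(N^{-2})\).

Suppose that the lemma fails along a sequence with \(N\to\infty\), so that \(N\Delta g_k\to0\). The estimates above give
\[
        N\ip{\Delta g_k}{v}\ge0.2\alpha N(r-s)-O(1),
\]
so \(N(r-s)\) is bounded. Subtract a common multiple of \(2\pi/3\) from \(Ns,Nt,Nr\) and pass to a subsequence on which they converge to \(x,y,z\). Then \(y-x,z-y\ge\delta\). Every contribution to \(\Delta g_k\) other than \(F(t)D\) is now \(O(1/N)\), so \(D\to0\). Thus \(c[x,y]=c[y,z]\), and Proposition~\ref{prop:corrugation}(d) applies.

In particular \(c(x)=c(z)\), so the error in \eqref{eq:second-term} is \(o(1/N)\). The third term contributes to \(N\ip{\Delta g_k}{v}\) the amount
\[
        \sum_{t'\in\{s,r\}}
        \frac{\lambda\ip{Q(Nt')c(N^2t')-Q(Nt)c(N^2t)}{n(Nt)}}{N|t'-t|}+o(1).
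\]
By part (d), its absolute value is at most
\[
        0.23\alpha\,(y-x)(z-y)\left(\frac1{y-x}+\frac1{z-y}\right)+o(1)
        =0.23\alpha\,(z-x)+o(1).
\]
Together with \eqref{eq:first-term}, this gives
\[
        \liminf N\ip{\Delta g_k}{v}\ge0.005\alpha\,(z-x)>0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We may assume \(\beta<1\). Fix \(N\) so large that both lemmas hold, that \(|f'|\le2\), and that
\[
        \beta':=\frac{\log\lambda}{\log N}<\beta.
\]
Let \(s<t<r\) have smaller gap \(m\ge N\). Choose \(k\) with \(\delta/N\le m/N^k\le\delta\); then \(k\ge2\). One of the two lemmas applies to the triple divided by \(N^k\). Since \(g_k[s/N^k,t/N^k]=\lambda^kB^{-k}f[s,t]\) and \(\lambda^k\le(Nm/\delta)^{\beta'}\), there is a constant \(c_1>0\) such that
\[
        |f[t,r]-f[s,t]|\ge c_1m^{-\beta'}.
\]

Consider the curve \(\Gamma(t)=(t,f(t))\) in \(\R^4\). The triangle with vertices \(\Gamma(s),\Gamma(t),\Gamma(r)\) has area at least \(\frac12(t-s)(r-t)|f[t,r]-f[s,t]|\), and its sides have length at most \(3(r-s)\). Hence
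\begin{equation}\label{eq:curve}
        w(\Gamma(s),\Gamma(t),\Gamma(r))\ge\frac{c_1}{12}\,m^{1-\beta'}.
\end{equation}

It remains to follow this curve by a standard-basis path. Let \(Y(t)\) be the image of \(\Gamma(t)\) under the invertible linear map
\[
        (x_0,x_1,x_2,x_3)\longmapsto
        \frac{x_0}{4}(1,1,1,1)+\frac1{16}(x_1,x_2,x_3,-x_1-x_2-x_3).
\]
Then \(Y(0)=0\), the coordinates of \(Y(t)\) sum to \(t\), and each is strictly increasing because \(|f'|\le2\). Start at \(P_0=0\) and take the step \(e_i\) whenever the \(i\)th coordinate of \(Y\) reaches a positive integer, ordering simultaneous steps arbitrarily. If \(P_n\) is reached at time \(t\), then it differs from \(Y(t)\) by at most \(1\) in each coordinate. So \(|t-n|\le4\), and \(|P_n-Y(n)|\) is bounded.

An invertible linear map changes \(w\) by at most a constant factor, and moving the three points a bounded distance changes it by a bounded amount. Thus \eqref{eq:curve} gives constants \(c_2,C_2>0\) such that any three vertices with smaller index gap \(m\ge N\) have \(w\ge c_2m^{1-\beta'}-C_2\). This exceeds \(m^{1-\beta}\) for large \(m\).
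\end{proof}

\section{Approximate Weak Abelian Squares}\label{sec:words}

For a word \(X\), let \(\psi(X)\) be its vector of letter counts. Adjacent nonempty factors \(X,Y\) form a \emph{weak abelian square} if \(\psi(X)/|X|=\psi(Y)/|Y|\); see \cite{CKS2026}. Measure the failure of this equality by
\[
        \operatorname{def}(X,Y)=\left\|\psi(X)-\frac{|X|}{|XY|}\,\psi(XY)\right\|_2 .
\]

\begin{corollary}\label{cor:words}
Every infinite word over three letters has adjacent factors \(X,Y\), both arbitrarily long, with \(\operatorname{def}(X,Y)<2\). For every \(\beta>0\), there is an infinite word over four letters in which
\[
        \operatorname{def}(X,Y)\ge\min\{|X|,|Y|\}^{1-\beta}
\]
for all adjacent factors \(X,Y\) that are both sufficiently long.
\end{corollary}

\begin{proof}
Read a word over \(d\) letters as a standard-basis path in \(\Z^d\), and let \(P_i,P_j,P_k\) be the endpoints of \(X\) and \(Y\). The vectors \(\psi(X)\) and \(\psi(Y)\) are nonnegative, so \(P_iP_k\) is the longest side of the triangle. The distance from \(P_j\) to the line \(P_iP_k\) is therefore \(2w(P_i,P_j,P_k)\).

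The quantity \(\operatorname{def}(X,Y)\) is the distance from \(P_j\) to the point of that line with the same coordinate sum. The line has a nonnegative direction vector, so the sine of its angle with a hyperplane of constant coordinate sum is at least \(1/\sqrt d\). Hence
\[
        2w(P_i,P_j,P_k)\le\operatorname{def}(X,Y)\le2\sqrt d\,w(P_i,P_j,P_k).
\]
The first claim follows from Theorem~\ref{thm:main}(i) with \(1/2<C<1/\sqrt3\), and the second from Theorem~\ref{thm:main}(ii).
\end{proof}

\end{document}
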